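\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{{\rm e}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{result}{Result}

\title{Recovering the waiting times of a random walker from its mean first-passage time under Galilean transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a continuous-time random walk in uniform motion with respect to a target, and we determine how much of the waiting-time distribution is encoded in the mean first-passage time (MFPT), seen as a function of the initial position. The jump distribution is arbitrary, except that the jumps away from the target have a finite mean. For a departing target we prove an all-or-nothing alternative. Either the jumps towards the target are exponential, and the MFPT depends on the mean waiting time only, or the MFPTs at small velocities determine the whole waiting-time distribution. A single velocity is enough if and only if the tail of the jumps towards the target is not annihilated by a non-zero signed measure with a finite first moment. This holds for Gaussian, Pareto and one-sided L\'evy jumps. When it fails, no finite set of positive velocities is enough. Moreover, the least number of continuous parameters of the waiting-time distribution that fix the MFPT equals the degree of the Laplace transform of the jumps towards the target, and it is infinite when this transform is not rational. For an arriving target, one velocity always suffices and we give the inversion formula.
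\end{abstract}

\section{Introduction}

First-passage times are among the basic observables of a random motion \cite{redner,bray}. They can often be recorded when the single steps cannot, and this raises an inverse question: which features of the microscopic dynamics can be recovered from them?

For a continuous-time random walk (CTRW) the answer depends on the reference frame. Motivated by the behaviour of diffusive models under Galilean transformations \cite{cairoli}, Dahlenburg \& Pagnini \cite{DP} compared the mean first-passage time (MFPT) in a frame $\mS$ at rest with the target and in a frame $\mS'$ in uniform motion. In $\mS$ the waiting times enter through their mean, while in $\mS'$ their whole distribution enters the equation for the MFPT. For a departing target they also found a class of jumps, exponential in the direction of the target, for which the dependence on the mean alone survives. They closed by suggesting that the MFPT in $\mS'$ could serve as an indirect measurement of the waiting-time distribution. However, a distribution that enters an equation need not be recoverable from its solution. Furthermore, the exponential class was obtained by requiring an affine MFPT, and what happens outside it remained open.

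The same process is the Sparre Andersen model of risk theory, and it is closely related to the GI/G/1 queue \cite{asmussen}. Its direct first-passage problem was studied by Montero \& Villarroel \cite{MV} and, more recently, by Burenev \& Majumdar \cite{BM} in two solvable cases and by Burenev \cite{burenev}, who derived expansions of the MFPT for general light-tailed distributions. It is classical that rational Laplace transforms reduce such problems to finitely many roots \cite[XII.5]{feller}. On the inverse side, characterisation problems for queues go back at least to \cite{riedel,KR}. The closest result known to us is the theorem of Kwa\'snicki \cite{kwasnicki}, conjectured by Chaumont \& Doney \cite{CD}, that a random walk is determined by the joint distribution of its first ladder epoch and height. We borrow from \cite{kwasnicki} the idea of using the inner--outer factorisation of holomorphic functions. That theorem does not apply here, because the MFPT retains only the mean of the ladder epoch, and indeed uniqueness can fail.

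Here we solve the uniqueness problem raised by \cite{DP}, for waiting times with a finite mean and without any assumption of smoothness or light tails.

For a departing target we find that the exponential class is exceptional in the strongest sense. For every other jump distribution, the MFPTs at small velocities determine the entire waiting-time distribution (Result \ref{r:slow}). We give a necessary and sufficient condition for one velocity to be enough (Result \ref{r:one}), and we describe all the waiting-time distributions that share a given MFPT (Result \ref{r:crit}). We also identify, for every $n$, the jumps for which the MFPT depends on $n$ parameters of the waiting times only (Result \ref{r:deg}). The case $n=1$ gives the class of \cite{DP} and proves that it is exhaustive. To our knowledge these four results are new, apart from the classical sufficiency part of Result \ref{r:deg}. The arriving target is simpler (Result \ref{r:arr}), and there we extend a formula of \cite{DP} to arbitrary two-sided jumps and invert it.

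Section \ref{s:not} fixes the notation. The frames $\mS$ and $\mS'$ are analysed in Sections \ref{s:S} and \ref{s:Sp}, and Section \ref{s:concl} summarises the results. The longer proofs are in the Appendices.

\section{Notions and notation}
\label{s:not}

The position of the walker is
\be
X_t=x+vt+\sum_{i:\,\tau_1+\dots+\tau_i\le t}\xi_i\,,\qquad x\ge0\,,
\ee
where the jumps $\xi_i$ have distribution $q$, the waiting times $\tau_i$ have distribution $\psi$, and all these variables are independent. The MFPT $T(x)=T_v[\psi](x)$ is the mean of $\inf\{t:X_t<0\}$, and we set $T=0$ on $(-\infty,0)$. As in \cite{DP}, $v=0$ is the frame $\mS$, and in $\mS'$ the target is arriving if $v<0$ and departing if $v>0$. Two MFPTs are called equal when they agree for all $x\ge0$.

The distribution $q$ is fixed. We assume only that $\xi$ is not identically zero and that $\av{\xi^+}<\infty$, where $\xi^+=\max\{\xi,0\}$. Thus $\av\xi=-\infty$ is allowed. Let $\mW$ be the set of distributions on $(0,\infty)$ with a finite mean $m=\av\tau$, and let
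\be
\mW_v=\{\psi\in\mW:\ \av\xi+vm<0\}\,.
\ee
For a signed measure $\mu$ we denote the total variation by $\|\mu\|_0$ and put $\|\mu\|=\int(1+|t|)\,|\mu|(dt)$. Both norms are submultiplicative under convolution. The topology of $\mW$ is that of $\|\cdot\|$, so that $\mW_v$ is open in $\mW$. We write $\delta_a$ for the unit mass at $a$, $\delta=\delta_0$, and $\mu^{(v)}$ for the image of $\mu$ under $t\mapsto vt$.

Let $\mM$ be the set of finite signed measures on $[0,\infty)$. Laplace transforms of measures and functions are marked by a tilde, $\wt\mu(s)=\int\e^{-sy}\mu(dy)$. For a finite measure on $\RR$ the transform is defined on the imaginary axis. For $\mu\in\mM$ it is bounded and holomorphic in $\CC_+=\{{\rm Re}\,s>0\}$ and continuous up to the axis, and if $\mu\neq0$ its zeros on the axis have zero length. In particular, a convolution of non-zero elements of $\mM$ is non-zero.

The jumps towards the target are described by the restriction $\rho$ to $(0,\infty)$ of the distribution of $-\xi$, and by the tail $R(x)=\PP(\xi<-x)$, $x\ge0$. Two notions, both depending on $\rho$ alone, govern the results.

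The {\it degree} $n(q)$ is the number of poles of $\wt\rho$, counted with multiplicity, if $\wt\rho$ is rational, and $n(q)=\infty$ otherwise. Hence $n(q)=1$ if and only if
\be
R(x)=p\,\e^{-x/\ell}\,,\qquad 0<p\le1\,,\quad \ell>0\,.
\label{expo}
\ee

An {\it annihilator} is a measure $\nu\in\mM$ such that
\be
\int R(x+y)\,\nu(dy)=0\qquad\text{for all }x\ge0\,.
\label{annih}
\ee
The integral equals $(\nu*q)(-\infty,-x)$, so \eqref{annih} is equivalent to $\nu*q\in\mM$. The set $\mA$ of annihilators is therefore stable under convolution with elements of $\mM$. We call $q$ {\it annihilable} if $\mA$ contains some $\nu\ne0$ with $\|\nu\|<\infty$. This is an analogue for measures of non-cyclicity for the backward shift \cite{DSS}. Examples are given in \S\,\ref{s:ex}.

\section{Analysis in the co-moving reference frame $\mS$}
\label{s:S}

\subsection{Ladder representation of the MFPT}

We recall some classical facts, in a form that also serves in $\mS'$; see \cite[XI.1, XII.2--3]{feller} and \cite[Ch.~VIII]{asmussen}. Let $S_k$ be a random walk whose step distribution $F$ has a negative mean, possibly $-\infty$, and let $N_x=\min\{k:x+S_k<0\}$. The first negative value of $S_k$ has a probability distribution $H$ on $(-\infty,0)$. The first non-negative value, with $k\ge1$, has a defective distribution $G$ on $[0,\infty)$ of mass $g<1$. The Wiener--Hopf factorisation reads
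\be
\delta-F=(\delta-G)*(\delta-H)\,,
\label{WH}
\ee
and
\be
\av{N_x}=\frac{u(x)}{1-g}\,,\qquad u(x)=U[-x,0]\,,\qquad U=\sum_{k\ge0}H^{*k}\,.
\label{Nx}
\ee
The renewal function $u$ is right-continuous, non-decreasing and subadditive, with $u(0)=1$. Moreover $u(x)/x\to1/m_H$ as $x\to\infty$, where $m_H=\int|y|H(dy)\in(0,\infty]$ and $1/\infty=0$. In particular $u(x)\le C(1+x)$, and the $U$-masses of unit intervals are bounded.

If $\beta$ is a finite signed measure, then $\beta*H^{*k}\to0$ on bounded sets. Summing a telescoping series gives the inversion rule
\be
\mu=\beta*(\delta-H)\quad\Longrightarrow\quad\beta=\mu*U\ \text{ on bounded sets}\,.
\label{inv}
\ee

For $\av\xi<0$ and $F=q$, Wald's identity gives $T_0(x)=m\av{N_x}$. This is the observation of \cite{DP} that only the mean waiting time matters in $\mS$.

\subsection{One-sided jumps}

If $\xi<0$ almost surely, then $H=q$ and $g=0$, so that
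\be
m=T_0(0)\,,\qquad \wt\rho(s)=1-\frac{T_0(0)}{s\,\wt T_0(s)}\,.
\label{rhoS}
\ee
In this case the jump distribution, which we regard as known from now on, is itself determined by the MFPT in $\mS$.

\section{Analysis in the uniformly moving reference frame $\mS'$}
\label{s:Sp}

\subsection{Formulae for the MFPT}

Let $\psi\in\mW_v$ and apply Section \ref{s:S} to the distribution $F=\psi^{(v)}*q$ of $v\tau+\xi$. We introduce the MFPT counted from an instant at which the walker is at $y$ and about to jump,
\be
h(y)=\int T(y+\xi)\,q(d\xi)\,,\qquad y\ge0\,.
\label{h}
\ee
For $v\ge0$ the walker can pass the target only at a jump. Wald's identity and conditioning on the first waiting time give
\be
T(x)=\frac{m\,u(x)}{1-g}\,,
\label{Tu}
\ee
\be
T(x)=m+\int h(x+vt)\,\psi(dt)\,.
\label{Teq}
\ee
The functions $T$ and $h$ are right-continuous, and subadditivity yields
\be
0\le h(x+y)-h(x)\le T(y)\le C(1+y)\,,\qquad x,y\ge0\,.
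\label{hinc}
\ee
For $v\ge0$ and $\psi\in\mW\setminus\mW_v$ the MFPT is infinite, so nothing is lost by working in $\mW_v$.

For $v=-c<0$ the passage occurs no later than the jump number $N_x$. Hence $T(x)\le m\av{N_x}\le C(1+x)$, and
\be
T(x)=\int\min\{t,x/c\}\,\psi(dt)+\int_{(0,x/c]}h(x-ct)\,\psi(dt)\,.
\label{Tneg}
\ee
Equations \eqref{Teq} and \eqref{Tneg} are those of \cite{DP}.

\subsection{Arriving target: $v<0$}

The Laplace transform of \eqref{Tneg} can be arranged as
\be
1-cs^2\,\wt T(s)=\wt\psi(cs)\,\big[1-cs^2\,\wt h(s)\big]\,.
\ee
Suppose that the bracket vanishes identically. Then, by monotonicity, $h(y)=T(y)=y/c$ for all $y>0$, and \eqref{h} becomes $\av{(y+\xi)^+}=y$. The limit $y\to0$ gives $\xi\le0$, and then the equality forces $\xi=0$, which is excluded. Since $h$ is computed from $T$ and $q$, we have proved the following.

\begin{result}
\label{r:arr}
For every $q$ and every $v<0$, the MFPT determines $\psi\in\mW_v$ through
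\be
\wt\psi(|v|s)=\frac{1-|v|s^2\,\wt T(s)}{1-|v|s^2\,\wt h(s)}\,,\qquad s\in\CC_+\,.
\ee
\end{result}

For one-sided jumps $\wt h=\wt\rho\,\wt T$, and this is a rearrangement of the solution in \cite[\S\,4.3.1]{DP}.

\subsection{Departing target: waiting times with the same MFPT}

Let $v>0$ and $\psi_1,\psi_2\in\mW_v$. Quantities related to $\psi_j$ carry the index $j$, and we put $D=(\psi_2-\psi_1)^{(v)}$. The relevant relation turns out to be
\be
D=\nu*(\delta-H_1)\,.
\label{Dnu}
\ee

We first compute the mass of any $\nu\in\mM$ that satisfies \eqref{Dnu}. Since $\|D\|<\infty$ and $D$ has zero mass, \eqref{inv} gives, for every $x\ge0$,
\[
\nu(\RR)=\nu[-x,\infty)=\int\big[u_1(x+y)-u_1(x)\big]\,D(dy)\,.
\]
The average of the bracket over $x\in[0,L]$ lies between $0$ and $u_1(y)$, and it tends to $y/m_{H_1}$ as $L\to\infty$. By dominated convergence,
\be
\nu(\RR)=\frac{v\,(m_2-m_1)}{m_{H_1}}\,.
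\label{mass}
\ee

Assume now that $T_1=T_2$. By \eqref{Tu} we have $u_j=T_j/T_j(0)$, so that $H_1=H_2=H$. Define
\be
\nu=\psi_2^{(v)}*(\delta-G_1)-\psi_1^{(v)}*(\delta-G_2)\in\mM\,.
\ee
The two factorisations \eqref{WH} give
\begin{align*}
\nu*(\delta-H)&=\psi_2^{(v)}*(\delta-F_1)-\psi_1^{(v)}*(\delta-F_2)=D\,,\\
\nu*q&=F_2*(\delta-G_1)-F_1*(\delta-G_2)=G_2-G_1\in\mM\,.
\end{align*}
Hence $\nu$ is an annihilator of mass $g_2-g_1$ that satisfies \eqref{Dnu}. If $m_2>m_1$, then $g_2\ge g_1$ by \eqref{mass}, and \eqref{Tu} gives $T_2(0)>T_1(0)$, a contradiction. By symmetry, $m_1=m_2$.

Conversely, assume that $m_1=m_2$ and that \eqref{Dnu} holds with $\nu\in\mA$. Put $\kappa=\nu*q\in\mM$. Then
\[
(\delta-G_2)*(\delta-H_2)=\delta-F_1-D*q=(\delta-G_1-\kappa)*(\delta-H_1)\,.
\]
Thus $\delta-H_2=\beta*(\delta-H_1)$, where $\beta=(\delta-G_1-\kappa)*\sum_{k\ge0}G_2^{*k}\in\mM$. By \eqref{inv}, $\beta=(\delta-H_2)*U_1$. This measure is carried by $(-\infty,0]$ and has unit mass at $0$, so $\beta=\delta$. It follows that $H_2=H_1$ and $G_2=G_1+\kappa$. By \eqref{mass}, $\kappa(\RR)=\nu(\RR)=0$. Hence $g_2=g_1$ and $T_2=T_1$.

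\begin{result}
\label{r:crit}
Let $v>0$. Two distributions $\psi_1,\psi_2\in\mW_v$ have the same MFPT if and only if they have the same mean and \eqref{Dnu} holds for some annihilator $\nu$.
\end{result}

\subsection{Departing target: one or finitely many frames}

If two different distributions have the same MFPT, then Result \ref{r:crit} provides an annihilator $\nu\ne0$, for which it gives no moment bound. We show in Appendix \ref{A} that the non-zero annihilator $\nu*D$ always has a finite first moment. Therefore $q$ is annihilable.

For the converse, let $q$ be annihilable, fix $v_1,\dots,v_k>0$, and fix $\psi_0\in\bigcap_j\mW_{v_j}$. Take $\nu\in\mA$ with $0<\|\nu\|<\infty$. After a convolution with the unit exponential distribution $\gamma$, we may assume that $\nu$ has a density. Then $\kappa=\nu*q\in\mM$ has a density too, and $\|\kappa\|\le\|\nu\|(1+\av{\xi^+})<\infty$. For $\psi\in\mW$ define
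\be
\Gamma_j(\psi)=\nu^{(1/v_j)}-\psi*\kappa^{(1/v_j)}\,,\qquad
\Gamma(\psi)=(\delta-\gamma)*\Gamma_1(\psi)*\dots*\Gamma_k(\psi)\,.
\ee
If $\psi\in\mW_{v_j}$, and $F,G,H$ refer to $\psi$ and $v_j$, then
\be
\Gamma_j(\psi)^{(v_j)}=\nu*(\delta-F)=\nu*(\delta-G)*(\delta-H)\,.
\label{Gj}
\ee
This measure has zero mass, and it is non-zero because $\wt F=1$ only on a discrete set. So, for $\psi\in\bigcap_j\mW_{v_j}$, the measure $\Gamma(\psi)$ is non-zero. It has zero mass and zero mean, because two of its factors have zero mass. By \eqref{Gj}, each $\Gamma(\psi)^{(v_j)}$ has the form \eqref{Dnu} with an annihilator. By Result \ref{r:crit}, $\psi$ and $\psi+\epsilon\Gamma(\psi)$ then have the same MFPT in all $k$ frames, provided that the latter measure is non-negative.

To secure non-negativity, let $P(\psi)$ be the convolution of $\delta+\gamma$ with the $k$ measures $|\nu^{(1/v_j)}|+\psi*|\kappa^{(1/v_j)}|$. It has a density, it dominates $|\Gamma(\psi)|$, and its mass $C_0$ does not depend on $\psi$. On the complete metric space $\{\psi\in\mW:\|\psi-\psi_0\|\le1\}$ the map $P$ is bounded and Lipschitz. For small $\epsilon>0$, the contraction principle gives a solution in this space of
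\be
\psi=(1-\epsilon C_0)\,\psi_0+\epsilon P(\psi)\,.
\ee
It satisfies $\psi\ge\epsilon|\Gamma(\psi)|$. Both $\psi$ and $\psi+\epsilon\Gamma(\psi)$ are within $O(\epsilon)$ of $\psi_0$, so they belong to $\bigcap_j\mW_{v_j}$ for small $\epsilon$. This proves the following dichotomy.

\begin{result}
\label{r:one}
If $q$ is not annihilable, then for every $v>0$ the MFPT determines $\psi\in\mW_v$. If $q$ is annihilable and $v_1,\dots,v_k>0$, then every non-empty open subset of $\bigcap_j\mW_{v_j}$ contains two different distributions that have the same MFPT in all these frames and in $\mS$.
\end{result}

The ambiguity occurs even for a Poisson clock. Let $\xi=-1$, $v=1$, and let $\psi_1$ be exponential with mean less than $1$. Take $\beta\ne0$ with a bounded density on $[0,1]$ and zero mass. For small $\epsilon$,
\[
\psi_2=\psi_1+\epsilon\,\beta*(\delta_1-\psi_1)
\]
is a non-exponential distribution with the same mean. Since $\delta_1-\psi_1=\delta_1*(\delta-F_1)$ and $\delta_1\in\mA$, it has the same MFPT as $\psi_1$.

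\subsection{Departing target: how many parameters matter}

For the jumps \eqref{expo} and $v\ge0$, the overshoot beyond the target is exponential with mean $\ell$. Wald's identity then gives
\be
T(x)=-\frac{m\,(x+\ell)}{\av\xi+vm}\,,
\label{Texp}
\ee
which is the solution of \cite[Appendix B]{DP}. It depends on one parameter of $\psi$. We say that the MFPT {\it depends on $n$ parameters only} on a set $\mO\subset\mW_v$ if there is a continuous map $\Phi:\mO\to\RR^n$ such that $\Phi(\psi_1)=\Phi(\psi_2)$ implies $T_v[\psi_1]=T_v[\psi_2]$. The components of $\Phi$ may be moments or arbitrary non-linear functionals. In Appendix \ref{B} we prove the following.

\begin{result}
\label{r:deg}
Let $v>0$, $n\ge1$, and let $\mO\subset\mW_v$ be non-empty and open. The MFPT depends on $n$ parameters only on $\mO$ if and only if $n(q)\le n$. In particular, it depends on the mean waiting time only if and only if \eqref{expo} holds.
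\end{result}

\subsection{Departing target: all slow frames}

By Result \ref{r:one}, finitely many departing frames do not suffice for bounded jumps, or for jumps of finite degree. By \eqref{Texp}, in the exponential case not even all departing frames together suffice. In Appendix \ref{C} we prove that this last situation never occurs otherwise.

\begin{result}
\label{r:slow}
Let $\av\xi<0$ and suppose that $R$ is not of the form \eqref{expo}. If $\psi_1,\psi_2\in\mW$ and $T_v[\psi_1]=T_v[\psi_2]$ for all $v$ in some interval $(0,v_0)$, then $\psi_1=\psi_2$.
\end{result}

The interval $(0,v_0)$ cannot be replaced by an arbitrary interval of positive velocities. Let $-\xi$ be a constant $a>0$ plus an exponential variable of mean $\ell$, and let $\tau\ge b>0$. For $a/b\le v<(a+\ell)/m$ we have $v\tau-a\ge0$, so the overshoot is again exponential and \eqref{Texp} holds. In this range of velocities, which is non-empty when $m/b<1+\ell/a$, the MFPT depends on such a $\psi$ through $m$ only.

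\subsection{Examples of jump distributions}
\label{s:ex}

The following criteria are proved in Appendix \ref{D}. The distribution $q$ is {\it not} annihilable, so that one frame suffices, in each of these cases:
\begin{itemize}
\item[(a)] $\wt\rho$ extends holomorphically to $\CC\setminus(-\infty,0]$, and the extension is not the restriction of a meromorphic function on the left half-plane. Examples are one-sided L\'evy jumps, $\wt\rho(s)=\e^{-s^\alpha}$ with $0<\alpha<1$, and gamma jumps of non-integer shape.
\item[(b)] $R$ is everywhere positive and decays faster than every exponential, as for Gaussian jumps.
\item[(c)] $R(x)=\int\e^{-\lambda x}M(d\lambda)$ for large $x$, where $M$ is a positive measure on $(0,\infty)$ whose support has a limit point in $(0,\infty)$. Pareto tails are an example.
\end{itemize}
The distribution $q$ {\it is} annihilable in each of these cases:
\begin{itemize}
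\item[(d)] The jumps towards the target are bounded, or $n(q)<\infty$.
\item[(e)] $R(x)=\sum_kp_k\e^{-\lambda_kx}$, with $p_k,\lambda_k>0$ and $\sum_k\lambda_k<\infty$.
\end{itemize}
In (e), the choice $\lambda_k=2^{-k}$ and $p_k\propto2^{-\alpha k}$ gives a hierarchical mixture in the spirit of \cite{HSM}, with $R(x)$ between two positive multiples of $x^{-\alpha}$ for large $x$. Comparison with (c) shows that the tail exponent does not decide whether the waiting times can be recovered.

\section{Summary and Conclusion}
\label{s:concl}

We have determined when the MFPT under a Galilean transformation can serve as a measurement of the waiting-time distribution, as proposed in \cite{DP}. In $\mS$ it gives the mean waiting time. With an arriving target it always gives the whole distribution. With a departing target, the information that it carries about $\psi$ is as follows.

\begin{center}
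\begin{tabular}{lll}
\hline
Jumps towards the target & One frame & All $v\in(0,v_0)$\\
\hline
exponential & the mean & the mean\\
degree $n$, with $2\le n<\infty$ & $n$ parameters & all of $\psi$\\
annihilable, infinite degree & infinitely many parameters, & all of $\psi$\\
 & but not all of $\psi$ in general & \\
not annihilable & all of $\psi$ & all of $\psi$\\
\hline
\end{tabular}
\end{center}

For one-sided jumps, \eqref{rhoS} also removes the need to know $q$ in advance. For instance, a walk with one-sided L\'evy jumps is completely determined, among all one-sided walks, by its MFPT in $\mS$ and in any one frame $\mS'$. This holds although the leading far-field behaviour of its MFPT is the same in all frames \cite{DP}.

These are uniqueness statements for exact data at all initial positions. We have not estimated the stability of the reconstruction under noise, and we have not treated two-sided jumps of unknown distribution.

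\appendix
\numberwithin{equation}{section}

\section{An annihilator with a finite first moment}
\label{A}

Let $\nu\in\mM$ satisfy $D=\nu*(\delta-H)$, where $D\in\mM$ and $d=\int y\,|D|(dy)<\infty$. We prove that
\be
\int y\,|\nu*D|(dy)\le3\,d\,\|\nu\|_0\,.
\label{A1}
\ee
Put $\overline H(z)=H(-\infty,-z)$ and
\[
L(z)=\int_0^z\overline H(r)\,dr=\int\min\{z,|y|\}\,H(dy)\,,\qquad z\ge0\,.
\]
A decomposition according to the last ladder point in $[-w,0]$ gives $\int_{[-w,0]}\overline H(w+y)\,U(dy)=1$. Integrating in $w$, we get $\int_{[-w,0]}L(w+y)\,U(dy)=w$. Since $|\nu|\le|D|*U$ by \eqref{inv}, it follows that
\be
\int L(z)\,|\nu|(dz)\le d\,.
\label{A2}
\ee

Let $p(z)=(1-\e^{-\epsilon z^+})/\epsilon$, with $\epsilon>0$. This function is bounded, and $0\le p(z)-p(z+y)\le\min\{z,|y|\}$ for $z\ge0$ and $y<0$. In the identity
\[
(p\nu)*(\delta-H)=pD+\big[\,p\cdot(\nu*H)-(p\nu)*H\,\big]\,,
\]
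the total variation of the bracket is therefore at most the integral in \eqref{A2}. So the left-hand side has total variation at most $2d$. For $y,z\ge0$ we have $p(z+y)=p(z)+\e^{-\epsilon z}p(y)$, and hence
\[
p\cdot(\nu*D)=(p\nu)*D+(\e^{-\epsilon z}\nu)*(pD)
=\nu*\big[(p\nu)*(\delta-H)\big]+(\e^{-\epsilon z}\nu)*(pD)\,.
\]
Thus $\int p\,d|\nu*D|\le3d\|\nu\|_0$, and \eqref{A1} follows by monotone convergence as $\epsilon\to0$.

\section{When the MFPT depends on $n$ parameters only}
\label{B}

{\it Continuity in $\psi$.} Let $K_jf(x)=\int_{[-x,\infty)}f(x+y)F_j(dy)$, so that \eqref{Teq} reads $T_j=m_j+K_jT_j$. Then $T_2-T_1=r+K_2(T_2-T_1)$, where
\[
r(x)=m_2-m_1+\int\big[h_1(x+vt)-h_1(x)\big]\,(\psi_2-\psi_1)(dt)\,.
\]
By \eqref{hinc}, $|r|\le C_1\|\psi_2-\psi_1\|$, with $C_1$ independent of $\psi_2$. We iterate this equation. Denote by $Y_i$ the steps of the walk $F_2$. Since $|T_2-T_1|$ grows at most linearly, $K_2^k|T_2-T_1|(x)$ is bounded by a constant times the mean of
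\[
\Big(1+x+\sum_{i\le N_x}Y_i^+\Big)\,\mathbf 1_{\{N_x>k\}}\,.
\]
This mean tends to zero, because the sum is integrable by Wald's identity. As $\sum_{k\ge0}K_2^k1=T_2/m_2$, we obtain
\be
|T_2-T_1|\le C_1\,\|\psi_2-\psi_1\|\,T_2/m_2\,.
\label{cont}
\ee
Hence $T_2/T_1\to1$ uniformly on $[0,\infty)$ as $\psi_2\to\psi_1$.

\medskip\noindent
{\it Sufficiency.} This is the classical rational case. Let $n(q)=n<\infty$, and let $Q$ be the denominator of $\wt\rho$. The functions with transform $P/Q$, where $P$ is a polynomial of degree less than $n$, form a translation-invariant space of dimension $n$. It contains $R$, because $\wt R(s)=[\wt\rho(0)-\wt\rho(s)]/s$. From \eqref{WH},
\[
H(-\infty,-x)=\int R(x+y)\,\pi(dy)\,,\qquad\pi=\psi^{(v)}*\sum_{k\ge0}G^{*k}\,.
\]
So the tail of $H$ lies in the same space, and it has a transform $P_\psi/Q$. By \eqref{Nx} and \eqref{Tu},
\[
\frac{Q(s)}{s^2\,\wt T(s)}=\frac{P_\psi(s)}{T(0)}\,.
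\]
The right-hand side is a polynomial of degree less than $n$. Therefore $T$ is determined by $\Phi(\psi)=(\wt T(1),\dots,\wt T(n))$, which is continuous by \eqref{cont}.

\medskip\noindent
{\it A bound on the degree.} Let $v\ge0$, and let $V$ be a translation-invariant space of right-continuous functions on $[0,\infty)$. We claim that
\be
T,h\in V\ \text{ and }\ \dim V\le n+1\quad\Longrightarrow\quad n(q)\le n\,.
\label{degb}
\ee
As in \cite{AK}, the translations act on $V$ as a matrix semigroup. It is right-continuous at $0$, so it has the form $\e^{y\Lambda}$. Every $f\in V$ thus has a transform $P_f(s)/\det(s-\Lambda)$, with $\deg P_f\le n$. Now write
\[
h(y)=\int_{[0,\infty)}T(y+\xi)\,q(d\xi)+\int_{(0,y]}T(y-\theta)\,\rho(d\theta)\,.
\]
The first term is an integral of translates of $T$, so it belongs to $V$. Then so does the second term, which we call $f$. Consequently $\wt\rho=\wt f/\wt T=P_f/P_T$ has at most $n$ poles.

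\medskip\noindent
{\it Necessity.} Suppose that $\Phi:\mO\to\RR^n$ is as in the definition. By mixing, choose $\psi\in\mO$ that dominates a positive multiple of the exponential distribution, and let $T$ and $h$ refer to $\psi$. Let $V$ be the span of the functions $1$, $y$ and $h(x+y)$, $x\ge0$, of the variable $y\ge0$. This space is translation-invariant.

Assume that $V$ contains linearly independent functions $f_0=1,f_1,\dots,f_{n+1}$. They are right-continuous and locally bounded. So there are bounded, compactly supported functions $\eta_1,\dots,\eta_{n+1}$ on $[0,\infty)$ such that $\int f_i(vt)\eta_j(t)\,dt$ equals $1$ for $i=j$ and $0$ otherwise. For a unit vector $c\in\RR^{n+1}$ put $\eta_c=\sum_jc_j\eta_j$. For small $\epsilon$, all the measures $\psi+\epsilon\eta_c$ belong to $\mO$.

The Borsuk--Ulam theorem states that a continuous map from the unit sphere of $\RR^{n+1}$ to $\RR^n$ takes the same value at two antipodal points. Hence, for some $c=c(\epsilon)$, the distributions $\psi\pm\epsilon\eta_c$ have the same MFPT. They then have the same function $h=h_\epsilon$ and, by Result \ref{r:crit}, the same mean. Subtracting their equations \eqref{Teq}, we get
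\[
\int t\,\eta_c(t)\,dt=0\,,\qquad\int h_\epsilon(x+vt)\,\eta_c(t)\,dt=0\quad(x\ge0)\,.
\]
Let $\epsilon\to0$ along a sequence for which $c(\epsilon)$ converges to a unit vector $c$. By \eqref{cont}, $h_\epsilon\to h$ locally uniformly. Thus $\int f(vt)\eta_c(t)\,dt=0$ for every $f\in V$. Taking $f=f_j$ gives $c_j=0$ for all $j$, a contradiction.

Therefore $\dim V\le n+1$. By \eqref{Teq}, $T\in V$, and \eqref{degb} gives $n(q)\le n$. The last statement of Result \ref{r:deg} follows by taking $\Phi(\psi)=m$ and by \eqref{Texp}.

\section{When slow frames determine the waiting times}
\label{C}

We use the following facts on the space $H^\infty$ of bounded holomorphic functions in $\CC_+$ \cite[Ch.~II]{garnett}. A non-zero $f\in H^\infty$ is the product of an outer and an inner factor. The inner factor is the product of a Blaschke product carrying the zeros, of $\e^{-as}$ with $a\ge0$, and of a function defined by a positive singular measure $\sigma$ on the imaginary axis. An atom of $\sigma$ at the origin gives a factor $\e^{-b/s}$ with $b>0$. These data add under multiplication. An inner function divides $f$ in $H^\infty$ exactly when its data are dominated by those of $f$, so greatest common inner divisors exist. If $f$ is continuous up to the axis, then $\sigma$ is carried by the zeros of $f$ on the axis. Finally, by Smirnov's theorem, the quotient of a function in $H^\infty$ by an outer function belongs to $H^\infty$ if its boundary values are bounded.

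Suppose that $\Delta=\psi_2-\psi_1\ne0$ and that the MFPTs agree for all $v\in(0,v_0)$. We prove that $n(q)=1$. By decreasing $v_0$, we may assume that $\psi_1,\psi_2\in\mW_{v_0}$. The two means are equal by Result \ref{r:crit}, so at least one of the two distributions is not a point mass. We label it $\psi_1=\psi$, and we denote its associated measures by $F_v,G_v,H_v,U_v$.

\medskip\noindent
{\it Step 1: a divisibility relation.} By Result \ref{r:crit}, $\Delta^{(v)}=\nu_v*(\delta-H_v)$ with $0\ne\nu_v\in\mA$. Put $\kappa_v=\nu_v*q\in\mM$. Fix one non-zero $\nu\in\mA$ and put $\kappa=\nu*q$. Then $\kappa\ne0$, because $\wt q\ne0$ near the origin. Let $J$ be the greatest common inner divisor of $\wt\kappa$ and $\wt\nu$, and define
\[
A=\wt\kappa/J\,,\qquad B=\wt\nu/J\,,\qquad E_v(s)=B(s)-A(s)\,\wt\psi(vs)\,.
\]
These functions are in $H^\infty$, and $A$ and $B$ have no common inner factor. The function $JE_v$ is continuous up to the axis, where
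\be
JE_v=\wt\nu\,(1-\wt F_v)=\wt\nu\,(1-\wt G_v)(1-\wt H_v)\,.
\label{C1}
\ee
Consequently, on the axis and then in $\CC_+$,
\[
\wt\nu_v\,E_v=B\,(1-\wt G_v)\,\wt\Delta(v\,\cdot)\,,\qquad
\wt\kappa_v\,E_v=A\,(1-\wt G_v)\,\wt\Delta(v\,\cdot)\,.
\]
In particular $E_v\not\equiv0$. Since $1-\wt G_v$ is invertible in $H^\infty$, and $A$ and $B$ are coprime, it follows that
\be
\text{the inner factor of }E_v\text{ divides }\wt\Delta(v\,\cdot)\,.
\label{C2}
\ee
Denote by $a_v,\sigma_v$ and by $a_\Delta,\sigma_\Delta$ the exponents and the singular measures of $E_v$ and of $\wt\Delta$. By \eqref{C2}, $a_v\le va_\Delta$. In the spirit of Frostman's theorem \cite[Ch.~II]{garnett}, we now show that $\e^{-a_vs}$ is the whole inner factor of $E_v$ for almost every $v$.

\medskip\noindent
{\it Step 2: $E_v$ has no zeros in $\CC_+$.} Suppose that $E_w(s_0)=0$, with $w\in(0,v_0)$ and $s_0\in\CC_+$. By Hurwitz's theorem, for $v$ near $w$ the function $E_v$ has a zero $s(v)$, with $s(v)\to s_0$ as $v\to w$. By \eqref{C2}, $vs(v)$ is a zero of $\wt\Delta$. These zeros are isolated, so $vs(v)=z:=ws_0$ for all $v$ near $w$. Thus $B(z/v)=\wt\psi(z)A(z/v)$ for such $v$, and $B=\wt\psi(z)A$ identically. Since $A=B\wt q$ almost everywhere on the axis, $\wt q$ is constant. This means $\xi=0$, which is excluded.

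\medskip\noindent
{\it Step 3: $\sigma_v=0$ for almost every $v$.} Suppose that $\wt F_v(iy)=1$ for some real $y\ne0$. Then $v\tau+\xi$ lies in $(2\pi/y)\mathbb Z$, so $\psi$ and $q$ are discrete. Fix two atoms $t_1\ne t_2$ of $\psi$ and an atom $\xi_1\ne0$ of $q$. The number $(vt_1+\xi_1)/(vt_2-vt_1)$ must be rational, and this happens for countably many $v$ only. We discard these values.

Let $Z$ be the set of zeros of $\wt\nu$ on the axis, with the origin removed. It has zero length. By \eqref{C1}, $\sigma_v$ is carried by $Z\cup\{0\}$. By \eqref{C2}, $\sigma_v(Z)=0$ whenever $\sigma_\Delta(vZ)=0$. The latter holds for almost every $v$, because Tonelli's theorem gives
\[
\int_0^{v_0}\sigma_\Delta(vZ)\,dv=\int_{s\ne0}{\rm Leb}\{v\in(0,v_0):s/v\in Z\}\,\sigma_\Delta(ds)=0\,.
\]

It remains to exclude an atom at the origin. If $\sigma_v$ and $\sigma_w$ both have one, with $v\ne w$, then some $\e^{-b/s}$ with $b>0$ divides $E_v$, $E_w$ and
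\[
E_v-E_w=A(s)\,\big[\wt\psi(ws)-\wt\psi(vs)\big]\,.
\]
The bracket behaves like $(v-w)ms$ as $s\downarrow0$, so its singular measure has no atom at the origin. Hence $\e^{-b/s}$ divides $A$, and therefore also $B=E_v+A\,\wt\psi(v\,\cdot)$. This contradicts coprimality, so at most one $v$ has such an atom.

In conclusion, for almost every $v\in(0,v_0)$ we have $E_v=\e^{-a_vs}O_v$ with $O_v$ outer. For the same $v$, $\wt H_v\ne1$ on the axis outside the origin, so that $H_v$ is non-arithmetic.

\medskip\noindent
{\it Step 4: for these $v$, the MFPT is affine on $(a_v,\infty)$.} We drop the index $v$. Let $H^\vee\in\mM$ be the reflection of $H$, and let $f$ be the transform of $\delta-H^\vee$. On the axis, $f$ is the complex conjugate of $1-\wt H$. By \eqref{C1}, almost everywhere on the axis,
\[
W:=\frac{\e^{-as}f}{1-\wt H}=\frac{f\,B\,(1-\wt G)}{O}\,.
\]
The first expression has modulus one, so $W\in H^\infty$ by Smirnov's theorem.

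Let $\phi$ be a continuous function on $\RR$ supported in $[0,1]$. Let $\chi\in L^2(\RR)$ have the transform $\wt\phi f/(1-\wt H)=\e^{as}\wt\phi\,W$. By the Paley--Wiener theorem, $\chi=0$ almost everywhere on $(-\infty,-a)$. Moreover $\chi*(\delta-H)=\phi*(\delta-H^\vee)$, and therefore
\[
\chi-\chi*H^{*k}=\phi*(\delta-H^\vee)*\sum_{j<k}H^{*j}\,.
\]
Since $|\wt H|<1$ almost everywhere on the axis, $\chi*H^{*k}\to0$ in $L^2$. The right-hand side converges pointwise to $\omega-\omega*H^\vee$, where $\omega=\phi*U$ is bounded and continuous. We obtain the equation of Choquet--Deny type
\[
\omega(x)=\int\omega(x+y)\,H(dy)\,,\qquad x<-a\,.
\]
Because $H$ is carried by $(-\infty,0)$, iteration gives the same equation with $H^{*k}$ in place of $H$. By the key renewal theorem \cite[XI.1]{feller}, $\omega(x)\to m_H^{-1}\int\phi$ as $x\to-\infty$. Letting $k\to\infty$ shows that $\omega$ equals this constant on $(-\infty,-a)$. As $\phi$ is arbitrary, $U$ is a multiple of Lebesgue measure on $(-\infty,-a)$. By \eqref{Tu}, $T_v[\psi]$ is affine on $(a,\infty)$.

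\medskip\noindent
{\it Step 5: the limit $v\to0$.} For each realisation of the jumps and waiting times, $N_x$ is non-decreasing in $v$. It equals its value at $v=0$ for all small $v$, because passage is defined by a strict inequality. By dominated convergence, $T_v[\psi]\to T_0[\psi]$ pointwise as $v\downarrow0$. We take this limit along the velocities of Step 4. Since $a_v\le va_\Delta\to0$, the function $T_0$ is affine on $(0,\infty)$, and by right-continuity on $[0,\infty)$. At $v=0$ we have $h=T_0-m$. Hence \eqref{degb}, with $V$ the space of affine functions, gives $n(q)\le1$. Since $\av\xi<0$, we have $\rho\ne0$, and so $n(q)=1$. This proves Result \ref{r:slow}.

\section{Criteria for annihilability}
\label{D}

Let $\nu\in\mA$. The convolution of $\nu$ with the restriction of $q$ to $(-\infty,0)$ is a measure $\beta\in\mM$. Thus, on the imaginary axis,
\be
\wt\nu(s)\,\wt\rho(-s)=\wt\beta(s)\,.
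\label{D1}
\ee

(a) By the reflection principle, \eqref{D1} extends to both open quadrants of $\CC_+$. If $\nu\ne0$, then $\wt\beta/\wt\nu$ is a meromorphic extension of $\wt\rho(-s)$ to $\CC_+$, contrary to the assumption. A similar continuation is used in \cite{kwasnicki}. The functions $\e^{-s^\alpha}$ and $(1+s)^{-k}$, with non-integer $k$, satisfy the assumption because they jump across a part of the negative axis.

(b) Here $\wt\rho$ is entire, so \eqref{D1} holds in $\CC_+$. For $s,L>0$ we have $\wt\rho(-s)\ge R(L)\e^{Ls}$. Hence $\e^{Ls}\wt\nu(s)$ is bounded on the positive axis as well as on the imaginary axis. By the Phragm\'en--Lindel\"of principle in the two quadrants, it is bounded in $\CC_+$, and therefore by $\|\nu\|_0$. Letting $L\to\infty$ gives $\nu=0$.

(c) Condition \eqref{annih} gives $\int\e^{-\lambda x}\,\wt\nu(\lambda)\,M(d\lambda)=0$ for large $x$. By uniqueness of Laplace transforms, $\wt\nu$ vanishes on the support of $M$, and so $\nu=0$.

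(d) If $R(L)=0$, take $\nu=\delta_L$. If $\wt\rho$ has a denominator $Q$ of degree $n$, take $\wt\nu(s)=Q(-s)/(1+s)^{n+1}$. It vanishes, with the right multiplicities, at the decay rates of the exponential polynomial $R$.

(e) Let $b(s)=\prod_k(s-\lambda_k)/(s+\lambda_k)$. On the imaginary axis, outside the origin, we have $|b|=1$, $|b'|\le C|s|^{-2}$ and $|b''|\le C(|s|^{-3}+|s|^{-4})$. The function $b(s)s^5/(1+s)^7$ belongs to the Hardy space $H^2$. On the axis it is twice continuously differentiable, with square-integrable first and second derivatives. It is therefore the transform of a real function $\varphi\neq0$ on $[0,\infty)$ with $(1+t^2)\varphi\in L^2$. By the Cauchy--Schwarz inequality, $\nu(dt)=\varphi(t)\,dt$ has $\|\nu\|<\infty$. Since $\wt\nu(\lambda_k)=0$ for all $k$, it satisfies \eqref{annih}.

\begin{thebibliography}{99}

\bibitem{redner} S. Redner, {\it A Guide to First-Passage Processes}, Cambridge University Press, 2001.

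\bibitem{bray} A. J. Bray, S. N. Majumdar and G. Schehr, Persistence and first-passage properties in nonequilibrium systems, {\it Adv. Phys.} {\bf 62} (2013) 225.

\bibitem{cairoli} A. Cairoli, R. Klages and A. Baule, Weak Galilean invariance as a selection principle for coarse-grained diffusive models, {\it Proc. Natl. Acad. Sci. USA} {\bf 115} (2018) 5714.

\bibitem{DP} M. Dahlenburg and G. Pagnini, Mean first-passage time of a random walker under Galilean transformation, arXiv:2306.07828 (2023).

\bibitem{asmussen} S. Asmussen, {\it Applied Probability and Queues}, 2nd ed., Springer, 2003.

\bibitem{MV} M. Montero and J. Villarroel, Exit times in non-Markovian drifting continuous-time random walk processes, arXiv:1002.0571 (2010).

\bibitem{BM} I. N. Burenev and S. N. Majumdar, First-passage properties of the jump process with a drift. Two exactly solvable cases, arXiv:2504.05409 (2025).

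\bibitem{burenev} I. N. Burenev, First-passage properties of the jump process with a drift. The general case, arXiv:2510.17988 (2025).

\bibitem{feller} W. Feller, {\it An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{riedel} M. Riedel, On a characterization problem in the queueing model $GI|G|1$, {\it Theory Probab. Appl.} {\bf 25} (1980) 128.

\bibitem{KR} V. V. Kalashnikov and S. T. Rachev, Characterizations of inverse problems in queueing and their stability, {\it J. Appl. Probab.} {\bf 23} (1986) 459.

\bibitem{kwasnicki} M. Kwa\'snicki, Random walks are determined by their trace on the positive half-line, arXiv:1902.08481 (2019).

\bibitem{CD} L. Chaumont and R. Doney, On distributions determined by their upward, space-time Wiener--Hopf factor, {\it J. Theoret. Probab.} {\bf 33} (2020) 1011.

\bibitem{DSS} R. G. Douglas, H. S. Shapiro and A. L. Shields, Cyclic vectors and invariant subspaces for the backward shift operator, {\it Ann. Inst. Fourier} {\bf 20} (1970) 37.

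\bibitem{HSM} B. D. Hughes, M. F. Shlesinger and E. W. Montroll, Random walks with self-similar clusters, {\it Proc. Natl. Acad. Sci. USA} {\bf 78} (1981) 3287.

\bibitem{AK} P. M. Anselone and J. Korevaar, Translation invariant subspaces of finite dimension, {\it Proc. Amer. Math. Soc.} {\bf 15} (1964) 747.

\bibitem{garnett} J. B. Garnett, {\it Bounded Analytic Functions}, Springer, 2007.

\end{thebibliography}

\end{document}
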